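\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Restricted Invertibility by Volume Sampling:\\ Beyond the Jacobi Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the restricted invertibility theorem of Marcus, Spielman and Srivastava for isotropic matrices by building an interlacing family on volume sampling. Its expected characteristic polynomial is a convex combination of Jacobi polynomials, whose weights we control by a form of the absolute bound for equiangular lines. The resulting estimate is never worse than the exact smallest zero of their Jacobi polynomial, and it is larger by a constant factor when the number of columns selected is within a constant of the rank. In particular, every real $d\times m$ matrix with orthonormal rows has a $d\times d$ submatrix whose squared least singular value is at least $(2.468-o(1))/(d(m-d))$ as $d,m-d\to\infty$. The best previous constant was $1.445\ldots$. For $d=2$ the method gives the optimal bound.
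\end{abstract}

\section{Introduction}

The Restricted Invertibility Principle of Bourgain and Tzafriri \cite{BT} finds, inside any matrix whose singular values are sufficiently spread out, a large set of columns that is quantitatively linearly independent. It has been refined in \cite{SS,NY,Rav,MSS}, among other works. Its basic case is the \emph{isotropic} one, in which $B$ is a real $d\times m$ matrix with $BB^T=I_d$. For $1\le k\le d<m$, the best possible statement in this case is recorded by the number
\[
R(k,d,m)=\min_{BB^T=I_d}\ \max_{|S|=k}\ \smin(B_S)^2,
\]
where $B_S$ consists of the columns of $B$ indexed by $S$.

The strongest general lower bound on $R$ that we know of is due to Marcus, Spielman and Srivastava \cite[Section 5]{MSS}. Ravichandran \cite{Rav} arrived at the same polynomial through principal submatrices.

\begin{theorem}[\cite{MSS}]\label{thm:mss}
The average of $\det(xI-B_S^TB_S)$ over all sets $S$ of size $k$ is a multiple of the Jacobi polynomial $P_k^{(m-d-k,\,d-k)}(2x-1)$. It is real-rooted, and its smallest zero $\lambda_*=\lambda_*(k,d,m)$ satisfies
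\[
R(k,d,m)\ \ge\ \lambda_*\ \ge\ \frac{\left(\sqrt{d(m-k)}-\sqrt{k(m-d)}\right)^2}{m^2}.
\]
\end{theorem}

How good this is depends on the size of $\nu=d-k$.
\begin{enumerate}
\item When $k/d<1$ is fixed and $m$ is much larger than $d$, Gaussian matrices show that the bound is asymptotically sharp; see the discussion in \cite[Section 1]{MSS}.
\item When $\nu$ is fixed and $d,m-d\to\infty$, we have $\lambda_*\sim j_\nu^2/(4d(m-d))$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. For $k=d$ this is $1.445\ldots/(d(m-d))$. It improves on the classical bound $1/(d(m-d)+1)$ for a submatrix of maximum volume \cite{HP,GTZ}, and Xu \cite{Xu} has derived explicit estimates in this range from the coefficients of the expected polynomial. Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ} conjectured that $R(d,d,m)\ge 1/m$. Sengupta and Pautov \cite{SP} proved this for $d=2$, and it is open for $3\le d\le m-3$ \cite{Sun}.
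\end{enumerate}

We improve on the exact zero $\lambda_*$, and thus on every estimate for it.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[a.] For all $3\le k\le d\le m-2$, we have $R(k,d,m)>\lambda_*(k,d,m)$.
\item[b.] For every fixed integer $\nu\ge0$, as $\min(d,m-d)\to\infty$,
\[
R(d-\nu,d,m)\ \ge\ \left(1+\sqrt{\frac{2}{(\nu+1)(\nu+4)}}-o(1)\right)\lambda_*(d-\nu,d,m).
\]
In particular, $R(d,d,m)\ge (2.468-o(1))/(d(m-d))$.
\end{enumerate}
\end{theorem}

For square submatrices we also prove bounds with no error term.

\begin{theorem}\label{thm:square}
Suppose that $B$ is a real $d\times m$ matrix with $BB^T=I_d$ and $2\le d<m$. Then there are sets $S$ and $S'$ of size $d$ such that
\[
\smin(B_S)^2\ \ge\ \frac{1+\sqrt2}{(d+1)(m-d+2)}
\qquad\text{and}\qquad
\norm{B_{S'}^{-1}}_F^2\ \le\ \frac23\,d\,(m-d+2).
\]
\end{theorem}

The second inequality should be compared with the bound $d(m-d+1)$ of \cite{AB}, which is described in \cite{KO} as the best known. It is an equality when $d=2$ and the columns repeat three equiangular directions equally often.

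Both theorems extend to any $B$ of rank $d$, with the bounds rescaled by the square of its $d$th singular value: apply them to $(BB^T)^{-1/2}B$. Theorem~\ref{thm:main} also applies to the selection of $d+\nu$ columns. Indeed, for isotropic $B$ the least eigenvalue of $B_SB_S^T$ equals that of the principal submatrix of $I-B^TB$ indexed by the complement of $S$.

The polynomials of \cite{MSS} come from sampling columns uniformly, with or without replacement. In Section~\ref{sec:volume} we instead choose $S$ with probability proportional to $\det(B_S^TB_S)$, which is known as \emph{volume sampling} \cite{DRVW}. That this yields an interlacing family is an instance of a theorem of Anari and Oveis Gharan \cite{AO} on strongly Rayleigh measures. Volume weights were also used by Cai, Xu and Xu \cite{CXX}, for the residual matrix in column subset selection. Our expected characteristic polynomial depends on $B$, and not only on its dimensions. We show that it is always a mixture of Jacobi polynomials, among which the one in Theorem~\ref{thm:mss} is the worst. The weights of the mixture measure how much the volumes of the submatrices $B_S$ vary.

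In Section~\ref{sec:absolute} we prove that these volumes must vary by a definite amount. The argument rests on the dimension count behind Gerzon's absolute bound for equiangular lines \cite{LS}, in a form that Nesterenko \cite{Nes} used for vectors in $\mathbb{C}^2$. It gives the optimal bound for $k=2$ in several dimensions, including the theorem of \cite{SP}. We prove Theorem~\ref{thm:square} in Section~\ref{sec:square}, and part b of Theorem~\ref{thm:main} in Section~\ref{sec:bessel}.

We do not settle the conjecture of Goreinov, Tyrtyshnikov and Zamarashkin. Our bound for $k=d$ improves the constant and not the order of magnitude, and it remains smaller than the conjectured one by a factor of order $\min(d,m-d)$. The complex analogue of the conjecture is known to fail even up to a constant factor; see \cite[Section 1]{Sun}. We also do not know how to find our sets in polynomial time.

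\section{Preliminaries}

\subsection{Notation}

Throughout, $B$ is a real $d\times m$ matrix with columns $u_1,\dots,u_m$ and $BB^T=I_d$, and $1\le k\le d<m$. We write $G=B^TB$, $G_S=B_S^TB_S$ and
\[
v(S)=\det G_S,\qquad v(\emptyset)=1.
\]
We use the abbreviations
\[
\nu=d-k,\qquad c=m-2k+1,\qquad \Theta=k(m-k+1).
\]
The smallest zero of a real-rooted polynomial $p$ is $\lmin(p)$, the all-ones vector is $\one$, and $(a)_r=a(a+1)\cdots(a+r-1)$.

For $i\notin T$, the number $v(T\cup\{i\})$ is $v(T)$ times the squared distance from $u_i$ to the span of the columns in $T$. As $\sum_iu_iu_i^T=I$, it follows that
\begin{equation}\label{eqn:addone}
\sum_{i\notin T}v(T\cup\{i\})=(d-|T|)\,v(T).
\end{equation}

\subsection{Real Stable Polynomials}

A real polynomial is \emph{stable} if it is identically zero or does not vanish when all its variables have positive imaginary part. A nonzero univariate real polynomial is stable exactly when it is real-rooted. We need the following standard facts; see \cite{BB} or \cite[Section 2]{Wag}.

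\begin{lemma}\label{lem:stable}
If $M_0$ is real symmetric and $M_1,\dots,M_n$ are real positive semidefinite, then $\det(M_0+\sum_iz_iM_i)$ is stable. Stability is preserved by taking products, by partial differentiation, by setting a variable to a real number, and by limits of polynomials of bounded degree.
\end{lemma}

\subsection{Interlacing Families}

Following \cite[Definition 2.5]{MSS}, consider a finite rooted tree labeled by monic real-rooted polynomials of the same degree. It is an \emph{interlacing family} if the label of each internal node is a convex combination of the labels of its children, and every convex combination of the labels of two siblings is real-rooted.

\begin{theorem}[{\cite[Theorem 2.7]{MSS}}]\label{thm:interlacing}
In an interlacing family, the smallest zero of some leaf is at least the smallest zero of the root.
\end{theorem}

\section{The Isotropic Case with Volume Sampling: Mixtures of Jacobi Polynomials}\label{sec:volume}

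Our object of study is the expected characteristic polynomial of $G_S$ under volume sampling. We scale it so that its constant term is $1$:
\begin{equation}\label{eqn:g}
g(x)=\frac{\sum_{|S|=k}v(S)\det(G_S-xI)}{\sum_{|S|=k}v(S)^2}.
\end{equation}
The denominator is positive because $B$ has rank $d\ge k$.

\subsection{The Interlacing Family}

The next two statements are special cases of results in \cite{AO}. We include a short proof, in the manner of the treatment of mixed determinants in \cite{BB}.

\begin{lemma}\label{lem:realrooted}
For all nonnegative $a_1,\dots,a_m$ and $b_1,\dots,b_m$, the polynomial
\begin{equation}\label{eqn:weighted}
\sum_{|S|=k}\ \prod_{i\in S}a_i\prod_{i\notin S}b_i\ v(S)\det(xI-G_S)
\end{equation}
is real-rooted or identically zero.
\end{lemma}
\begin{proof}
By taking limits we may assume that every $b_i$ is positive. Put $t_i=a_i/b_i$. By the Cauchy--Binet formula,
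\[
h(z)=\sum_{|S|=k}v(S)\prod_{i\in S}t_iz_i
=\frac1{\nu!}\,\partial_y^{\nu}\det\Big(yI+\sum_it_iz_iu_iu_i^T\Big)\Big|_{y=0},
\]
so $h$ is stable by Lemma~\ref{lem:stable}. So is
\[
\det(\mathrm{diag}(z)+xI-G)=\sum_{S\subset[m]}\det(xI-G_S)\prod_{i\notin S}z_i .
\]
Multiply these two polynomials, apply $\partial_{z_1}\cdots\partial_{z_m}$, and set $z=0$. The result is stable, and it equals \eqref{eqn:weighted} divided by $\prod_ib_i$.
\end{proof}

\begin{theorem}\label{thm:select}
The polynomial $g$ has $k$ positive real zeros, and there is a set $S$ of size $k$ with $\smin(B_S)^2\ge\lmin(g)$.
\end{theorem}
\begin{proof}
Choose $S$ by volume sampling, and reveal for $i=1,\dots,m$ in turn whether $i\in S$. The partial outcomes that have positive probability form a tree. Label each by the conditional expectation of $\det(xI-G_S)$.

Each label is a convex combination of the labels of its children. Each label, and each convex combination of two sibling labels, is a monic polynomial of the form \eqref{eqn:weighted}. So by Lemma~\ref{lem:realrooted} we have an interlacing family, and its root is a multiple of $g$. The zeros of $g$ are positive because $g(x)\ge1$ for $x\le0$. Now apply Theorem~\ref{thm:interlacing}.
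\end{proof}

\subsection{The Expected Polynomial}

We compute $g$ with the usual down and up operators on functions of subsets of $[m]$:
\[
(\Dn f)(T)=\sum_{i\notin T}f(T\cup\{i\}),\qquad (\Up f)(T)=\sum_{i\in T}f(T\setminus\{i\}).
\]
They are adjoint to each other. On functions of $r$-element sets they satisfy
\begin{equation}\label{eqn:commute}
\Dn\Up-\Up\Dn=(m-2r)I,
\end{equation}
since the terms that exchange one element for another cancel.

Let $\A$ be the operator $\Up\Dn$ on functions of $k$-element sets. It is positive semidefinite, and its matrix is nonnegative and irreducible with row sums $\Theta$. Hence its eigenvalues lie in $[0,\Theta]$, and the eigenvectors of eigenvalue $\Theta$ are the constant functions.

\begin{lemma}\label{lem:updown}
On functions of $k$-element sets, for $0\le r\le k+1$,
\[
\Up^r\Dn^r=\prod_{i=0}^{r-1}\big(\A-i(i+c)I\big).
\]
\end{lemma}
\begin{proof}
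On functions of $(k-i)$-element sets, \eqref{eqn:commute} reads $\Dn\Up=\Up\Dn+(c-1+2i)I$. By induction on $i$, we get $\Dn^i\A=(\Up\Dn+i(i+c)I)\Dn^i$ for $0\le i\le k$. Multiplying on the left by $\Up^i$ gives $\Up^{i+1}\Dn^{i+1}=\Up^i\Dn^i(\A-i(i+c)I)$.
\end{proof}

As $\Dn^{k+1}=0$, every eigenvalue of $\A$ has the form $i(i+c)$ with $0\le i\le k$. For an eigenvalue $\theta$, define
\begin{equation}\label{eqn:q}
q_\theta(x)=\sum_{r=0}^{k}\frac{(-x)^r}{r!\,(\nu+1)_r}\prod_{i=0}^{r-1}\big(\theta-i(i+c)\big).
\end{equation}
For $\theta=i(i+c)$ this is ${}_2F_1(-i,i+c;\nu+1;x)$, a scaled Jacobi polynomial in $2x-1$.

From now on we regard $v$ as a function of $k$-element sets, and let $\theta$ be a \emph{random} eigenvalue of $\A$. The probability of each eigenvalue is the squared norm of the projection of $v/\norm{v}$ onto its eigenspace. Thus $\E\,p(\theta)=\langle v,p(\A)v\rangle/\norm{v}^2$ for every polynomial $p$.

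\begin{theorem}\label{thm:mixture}
We have $g(x)=\E\,q_\theta(x)$. The Jacobi polynomial of Theorem~\ref{thm:mss} is a multiple of $q_\Theta$.
\end{theorem}
\begin{proof}
By \eqref{eqn:addone}, $(\Dn^rv)(T)=(\nu+1)_r\det G_T$ for $|T|=k-r$. Expanding the characteristic polynomial in principal minors and using Lemma~\ref{lem:updown}, we find
\[
\det(G_S-xI)=\sum_{r=0}^k(-x)^r\sum_{\substack{T\subset S\\|T|=k-r}}\det G_T
=\sum_{r=0}^k\frac{(-x)^r}{r!\,(\nu+1)_r}(\Up^r\Dn^rv)(S)
=\big(q_{\A}(x)v\big)(S).
\]
The inner product of this identity with $v$ gives the first claim. Its inner product with $\one$ gives the second, because $\A\one=\Theta\one$.
\end{proof}

\begin{lemma}\label{lem:sturm}
For every eigenvalue $\theta<\Theta$ of $\A$, the polynomial $q_\theta$ is positive on $[0,\lambda_*]$.
\end{lemma}
\begin{proof}
We have $0<\lambda_*<1$, since the coefficients of $q_\Theta$ alternate in sign and the average of its zeros is $d/m$. Comparing coefficients in \eqref{eqn:q} shows that
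\[
x(1-x)q_\theta''+\big(\nu+1-(c+1)x\big)q_\theta'+\theta q_\theta=0 .
\]
Let $w(x)=x^{\nu}(1-x)^{c-\nu-1}$. Then the function
\[
W=x(1-x)\,w\,(q_\theta'q_\Theta-q_\theta q_\Theta')
\]
satisfies $W(0)=0$ and $W'=(\Theta-\theta)\,w\,q_\theta q_\Theta$ on $[0,1)$.

Suppose that $q_\theta$ has a first positive zero $x_0\le\lambda_*$. Both $q_\theta$ and $q_\Theta$ are positive on $[0,x_0)$, so $W(x_0)>0$. But $q_\theta(x_0)=0$, $q_\theta'(x_0)\le0$ and $q_\Theta(x_0)\ge0$, so $W(x_0)\le 0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part a]
By Theorem~\ref{thm:mixture} and Lemma~\ref{lem:sturm}, $\lmin(g)\ge\lambda_*$. The inequality is strict unless $\theta=\Theta$ with probability one, that is, unless $v$ is constant.

Suppose that $v$ is constant and $k\ge3$. By \eqref{eqn:addone}, the principal minors of $G$ of each of the orders $1$, $2$ and $3$ are then constant. So the diagonal of $G$ is constant, its off-diagonal entries have a common absolute value $\mu$, and there is a sign $\varepsilon$ with $G_{ab}G_{be}G_{ea}=\varepsilon\mu^3$ for all distinct $a,b,e$. Also $\mu\neq0$, because $G$ is a projection of rank $d$ and $0<d<m$.

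After changing the signs of some columns, we may assume that $G_{1a}=\varepsilon\mu$ for all $a\ne1$. Every off-diagonal entry then equals $\varepsilon\mu$, so $G$ has an eigenvalue of multiplicity $m-1$. This forces $d\in\{1,m-1\}$, contrary to our hypothesis.

Hence $\lmin(g)>\lambda_*$ for every $B$. The minimum defining $R$ is attained by compactness, so the claim follows from Theorem~\ref{thm:select}.
\end{proof}

\section{The Variation of Volumes and the Absolute Bound}\label{sec:absolute}

To gain a definite amount, we must keep $\theta$ away from $\Theta$. The following lemma and its proof appear for vectors in $\mathbb{C}^2$ within the proof of \cite[Lemma 1]{Nes}.

\begin{lemma}\label{lem:gerzon}
Let $x_1,\dots,x_N\in\R^n$ with $n\ge2$, let $K_{ab}=\norm{x_a}^2\norm{x_b}^2-\langle x_a,x_b\rangle^2$, and let $\gamma=2/((n-1)(n+2))$. Then
\[
\norm{K}_F^2-\frac2N\norm{K\one}^2+\frac{1-\gamma}{N^2}\,(\one^TK\one)^2\ \ge\ 0 .
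\]
\end{lemma}
\begin{proof}
Let $X_a=x_ax_a^T-\norm{x_a}^2I/n$. Then
\[
K_{ab}=(1-1/n)\norm{x_a}^2\norm{x_b}^2-\Tr(X_aX_b).
\]
The $X_a$ lie in the space of symmetric matrices of trace zero, which has dimension $1/\gamma$. So $K$ has at most $1/\gamma$ negative eigenvalues. The same is true of $\widetilde K=\Pi K\Pi$, where $\Pi=I-\one\one^T/N$.

As $K$ is nonnegative with zero diagonal, $\Tr\,\widetilde K=-\one^TK\one/N\le0$. The negative eigenvalues of $\widetilde K$ sum to at most this trace, so the Cauchy--Schwarz inequality gives
\[
\|\widetilde K\|_F^2\ \ge\ \frac{\gamma}{N^2}(\one^TK\one)^2 .
\]
It remains to expand $\|\widetilde K\|_F^2=\norm{K}_F^2-\frac2N\norm{K\one}^2+\frac1{N^2}(\one^TK\one)^2$.
\end{proof}

We apply the lemma to the last two columns of $S$, for every choice of the other $k-2$.

\begin{theorem}\label{thm:moment}
Let $k\ge2$, $N=m-k+2$ and $\gamma=2/((\nu+1)(\nu+4))$. Then
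\begin{equation}\label{eqn:moment}
k(k-1)-\frac{2(k-1)}{N}\,\E\,\theta+\frac{1-\gamma}{N^2}\,\E\,\theta(\theta-c-1)\ \ge\ 0 .
\end{equation}
\end{theorem}
\begin{proof}
For a set $T$ of size $k-2$, let $K^{(T)}$ be the $N\times N$ matrix indexed by the complement of $T$, with zero diagonal and off-diagonal entries $v(T\cup\{a,b\})$.

If $\det G_T=0$, then $K^{(T)}=0$. Otherwise, let $x_a$ be the projection of $u_a$ onto the orthogonal complement of the columns in $T$, a space of dimension $\nu+2$. Then $K^{(T)}$ is $\det G_T$ times the matrix $K$ of these vectors. In both cases $K^{(T)}$ satisfies the inequality of Lemma~\ref{lem:gerzon} with $n=\nu+2$.

Row $a$ of $K^{(T)}$ sums to $(\Dn v)(T\cup\{a\})$, and all of its entries sum to $(\Dn^2v)(T)$. Summing the inequality over $T$ therefore gives
\[
k(k-1)\norm{v}^2-\frac{2(k-1)}N\norm{\Dn v}^2+\frac{1-\gamma}{N^2}\norm{\Dn^2v}^2\ \ge\ 0 .
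\]
By Lemma~\ref{lem:updown}, $\norm{\Dn v}^2=\norm{v}^2\,\E\,\theta$ and $\norm{\Dn^2v}^2=\norm{v}^2\,\E\,\theta(\theta-c-1)$.
\end{proof}

\subsection{Two Columns}

For $k=2$, the combination of volume sampling and Lemma~\ref{lem:gerzon} can be exactly tight.

\begin{corollary}\label{cor:two}
For $2\le d<m$,
\[
R(2,d,m)\ \ge\ \frac dm\left(1-\frac1{\sqrt{d+2}}\right).
\]
Equality holds if $d\in\{2,3,7,23\}$ and $\binom{d+1}2$ divides $m$.
\end{corollary}
\begin{proof}
Let $K$ be the matrix of Lemma~\ref{lem:gerzon} for the vectors $u_1,\dots,u_m$, and let $\rho=\sum_a\norm{u_a}^4\ge d^2/m$. By \eqref{eqn:addone}, $\norm{K\one}^2=(d-1)^2\rho$ and $\one^TK\one=d(d-1)$. For $0\le\xi\le d-1$, the lemma with $n=d$ and $N=m$ gives
\begin{align*}
2\norm{v}^2g(\xi/m)
&=\norm{K}_F^2-\frac{2\xi(d-1)}m\rho+\frac{\xi^2d(d-1)}{m^2}\\
&\ge\frac{2(d-1)(d-1-\xi)}m\rho+\frac{d(d-1)}{m^2}\big(\xi^2-(1-\gamma)d(d-1)\big)\\
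&\ge\frac{d(d-1)}{m^2}\left((d-\xi)^2-\frac{d^2}{d+2}\right).
\end{align*}
As $d-d/\sqrt{d+2}\le d-1$, we conclude that $g(\xi/m)>0$ for $0\le \xi<d-d/\sqrt{d+2}$. The bound follows from Theorem~\ref{thm:select}.

In the four listed dimensions there are $\binom{d+1}2$ equiangular lines. They form a tight frame, and the cosine of their angle is $1/\sqrt{d+2}$ \cite{LS}. Taking equally many columns of squared norm $d/m$ on each line gives equality.
\end{proof}

The case $d=2$ is the theorem of Sengupta and Pautov \cite{SP} that $R(2,2,m)\ge1/m$.

\section{The Square Case}\label{sec:square}

When $k=d$, two coefficients of $g$ suffice for a good explicit bound. Estimating the smallest zero from the coefficients is also the approach of \cite{Xu} for uniform sampling.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Here $k=d$, $\nu=0$, $\gamma=1/2$, $N=m-d+2$ and $c+1=N-d$. By Theorem~\ref{thm:mixture}, $g(x)=1-e_1x+e_2x^2-\cdots$, where
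\[
e_1=\E\,\theta,\qquad e_2=\tfrac14\,\E\,\theta(\theta-N+d).
\]
Put $s=e_1/N$. Inequality \eqref{eqn:moment} becomes
\begin{equation}\label{eqn:e2}
2e_2/N^2\ \ge\ 2(d-1)s-d(d-1).
\end{equation}

We first prove the bound on the Frobenius norm. Since $0\le\theta\le\Theta=d(N-1)$, we have $4e_2\le(d-1)Ne_1$. Together with \eqref{eqn:e2}, this gives
\begin{equation}\label{eqn:s}
s\le 2d/3 .
\end{equation}
By \eqref{eqn:g}, $e_1$ is the average of $\Tr(G_S^{-1})=\norm{B_S^{-1}}_F^2$ over the sets with $v(S)>0$, weighted by $v(S)^2$. So one of these sets has $\norm{B_S^{-1}}_F^2\le e_1\le\frac23dN$.

We turn to the least singular value. For $d=2$ the bound follows from Corollary~\ref{cor:two}, so assume $d\ge3$. Let $p=(e_1^2-2e_2)/N^2$. Then $N^2p$ is the sum of the inverse squares of the zeros of $g$. These zeros are positive, so
\[
\lmin(g)\ge\frac1{N\sqrt p}.
\]
Let $\beta=\sqrt2-1$. By Theorem~\ref{thm:select}, it suffices to show that $\sqrt p\le\beta(d+1)$. We use the identities $1-\beta=\sqrt2\beta$ and $1-2\beta=\beta^2$.

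Suppose first that $s\le(1-\beta)d$. As $\E\,\theta^2\ge e_1^2$, we have $4e_2\ge e_1^2-Ne_1$, and so $p\le s(s+1)/2$. Hence
\[
\sqrt p\le\frac{s+1/2}{\sqrt2}\le\beta d+\frac1{\sqrt8}\le\beta(d+1).
\]
Suppose instead that $s>(1-\beta)d$. By \eqref{eqn:s} and $d\ge3$, we then have $0\le d-1-s\le\beta d-1$. So \eqref{eqn:e2} gives
\[
p\le(d-1-s)^2+d-1\le(\beta d-1)^2+d-1=\beta^2d(d+1).\qedhere
\]
\end{proof}

\section{The Nearly Square Case: Bessel Functions}\label{sec:bessel}

We now fix $\nu\ge0$ and use all the coefficients of $g$. The limiting form of the polynomials $q_\theta$ is
\[
F(y)=\sum_{r\ge0}\frac{(-y)^r}{r!\,(\nu+1)_r}=\nu!\,y^{-\nu/2}J_\nu(2\sqrt y).
\]
This function satisfies $yF''+(\nu+1)F'+F=0$. Its zeros $y_1<y_2<\cdots$ are positive and simple, $y_1=j_\nu^2/4$, and $F(y)=\prod_i(1-y/y_i)$ \cite[Chapter XV]{Wat}.

Keep $\gamma=2/((\nu+1)(\nu+4))$, and define
\[
y^*=(1+\sqrt\gamma)\,y_1,\qquad Q(t)=(1-t)^2-\gamma t^2 .
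\]
The quadratic $Q$ is the limiting form of the one in \eqref{eqn:moment}. It is strictly decreasing on $[0,1]$, and it vanishes at $t=y_1/y^*$, as does $F(y^*t)$.

\begin{lemma}\label{lem:minorant}
There is a constant $C=C(\nu)>0$ such that $F(y^*t)\ge C\,Q(t)$ for all $0\le t\le1$.
\end{lemma}
\begin{proof}
Write $(1+\sqrt\gamma)t=1+\delta$, so that $-1\le\delta\le\sqrt\gamma$. Put
\[
\beta_i=\frac{y_1}{y_i-y_1}\quad(i\ge2),\qquad \omega=\frac{1-\sqrt\gamma}{2\sqrt\gamma}.
\]
There are positive constants $C_1$ and $C_2$ for which
\[
F(y^*t)=-C_1\,\delta\prod_{i\ge2}(1-\beta_i\delta),\qquad Q(t)=-C_2\,\delta\,(1-\omega\delta).
\]
So it suffices to show that the product is at least $1-\omega\delta$ for $\delta\le0$, and at most $1-\omega\delta$ for $0\le\delta\le\sqrt\gamma$. The differential equation at $y=y_1$ gives
\[
\sum_{i\ge2}\beta_i=-\frac{y_1F''(y_1)}{2F'(y_1)}=\frac{\nu+1}2 .
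\]

For $\delta\le0$, the product is at least $1-(\nu+1)\delta/2$. This is enough, because $1/\sqrt\gamma\le\nu+2$ implies $\omega\le(\nu+1)/2$.

For $0\le\delta\le\sqrt\gamma$, every factor is positive, because $(\nu+1)\sqrt\gamma/2<1$. So the product is at most $e^{-(\nu+1)\delta/2}$. This function of $\delta$ is convex and agrees with $1-\omega\delta$ at $0$, so we need only compare the two at $\delta=\sqrt\gamma$. There the required inequality is
\[
\frac{(\nu+1)\sqrt\gamma}2+\log(1+\sqrt\gamma)\ \ge\ \log2 .
\]
By concavity, $\log(1+a)\ge3a/4$ for $0\le a\le1/\sqrt2$, since this holds at both endpoints. As $\sqrt\gamma\le1/\sqrt2$, the left side is at least
\[
\frac{\nu+5/2}{\sqrt{2(\nu+1)(\nu+4)}}\ \ge\ \frac1{\sqrt2}\ >\ \log 2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part b]
Let $k=d-\nu$ and let $\min(d,m-d)\to\infty$. Then $\Theta\sim d(m-d)$ and $m/\Theta\to0$.

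We first identify the limit of $q_\theta$. The operator $\Up^r\Dn^r$ is positive semidefinite, and its matrix is nonnegative with row sums
\[
\prod_{i<r}(k-i)(m-k+1+i)\le r!\,\Theta^r .
\]
By Lemma~\ref{lem:updown}, the $r$th term of $q_\theta(y/\Theta)$ in \eqref{eqn:q} thus has absolute value at most $|y|^r/r!$. For each fixed $i$ we have $i(i+c)/\Theta\to0$. It follows that
\begin{equation}\label{eqn:limit}
q_\theta(y/\Theta)-F(y\theta/\Theta)\to0,
\end{equation}
uniformly over the eigenvalues $\theta$ of $\A$ and over bounded $y$. As $F$ first changes sign at $y_1$, taking $\theta=\Theta$ shows that $\Theta\lambda_*\to y_1$. By Theorem~\ref{thm:select}, it remains to prove that $\Theta\lmin(g)\ge y^*-o(1)$, uniformly in $B$.

If this fails, there is a sequence of matrices along which $\Theta\lmin(g)\to y$, with $0\le y<y^*$. Pass to a subsequence along which the law of $\theta/\Theta$ converges weakly to a probability measure $\mu$ on $[0,1]$. Theorem~\ref{thm:mixture} and \eqref{eqn:limit} give the first of the following relations. Dividing \eqref{eqn:moment} by $k(k-1)$ gives the second:
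\[
\int F(yt)\,d\mu(t)=0,\qquad \int Q(t)\,d\mu(t)\ge0 .
\]
As $F(0)=1$, the first relation shows that $\mu$ is not concentrated at $0$. Now use Lemma~\ref{lem:minorant}, the inequality $y/y^*<1$, and the fact that $Q$ is strictly decreasing:
\[
0=\int F(yt)\,d\mu(t)\ \ge\ C\int Q(yt/y^*)\,d\mu(t)\ >\ C\int Q(t)\,d\mu(t)\ \ge\ 0 .
\]
This is a contradiction.

Finally, for $\nu=0$ we have $j_0=2.40482\ldots$, so $y^*=(1+1/\sqrt2)\,j_0^2/4=2.4681\ldots$.
\end{proof}

\end{document}
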